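\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\I}{{\mathcal I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Holomorphic curves on non-compact Lagrangians]
{Holomorphic curves on non-compact Lagrangians in a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon and Verbitsky showed that, for all but countably many of the complex structures $xJ+yK$ on a hyperk\"ahler manifold, given $I$-holomorphic Lagrangians bound no non-constant holomorphic curve of finite energy. They assume that the Lagrangians stay apart at infinity. We remove this assumption whenever the manifold and the Lagrangians are subanalytic up to bounded distortion of lengths. In particular, the theorem holds for arbitrary algebraic Lagrangians, singular or not, in a smooth Nakajima quiver variety, and for curves of possibly infinite topological type. Some assumption at infinity is necessary: we construct two disjoint closed holomorphic Lagrangian submanifolds of flat $\HH^3$ that bound a strip of finite energy for every one of the complex structures $xJ+yK$.
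\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}

We begin by fixing notation. Let $(M,I,J,K,g)$ be a connected hyperk\"ahler manifold, not necessarily complete. Put $\omega_J=g(J\cdot,\cdot)$ and $\omega_K=g(K\cdot,\cdot)$. The form $\Omega=\omega_J+i\omega_K$ is holomorphic symplectic on $(M,I)$. Denote by $R_I$ the circle of complex structures
\[
\Theta_\vartheta=\cos\vartheta\, J+\sin\vartheta\, K .
\]

\begin{df}
An {\bf isotropic subvariety} is a closed complex analytic subset of $(M,I)$ on whose smooth locus $\Omega$ vanishes. Closed holomorphic Lagrangian submanifolds are the basic examples.
\end{df}

\begin{df}
Let $(\Sigma,j)$ be a Riemann surface, possibly with boundary. The boundary is regarded as part of $\Sigma$. A smooth map $u:\Sigma\to M$ is {\bf $\Theta$-holomorphic} if $du\circ j=\Theta\circ du$. The {\bf energy} of a locally Lipschitz map is $E(u)=\frac12\int_\Sigma|du|^2$.
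\end{df}

The starting point of this paper is the following result.

\begin{tm}[Solomon--Verbitsky {\cite[Theorem 1.6]{SV}}]\label{tm:sv}
Let $g$ be complete, and let $L_i$ be countably many $I$-holomorphic Lagrangian submanifolds. Suppose that, for some compact $N\subset M$,
\begin{equation}\label{eq:sep}
\dist(L_i\setminus N,\,L_j\setminus N)>0\qquad\text{for all } i,j .
\end{equation}
Then all but countably many $\Theta\in R_I$ have the following property. If $\Sigma$ is a compact connected Riemann surface with finitely many boundary points removed, every $\Theta$-holomorphic map $\Sigma\to M$ of finite energy that sends each boundary component into one of the $L_i$ is constant.
\end{tm}

Condition~\eqref{eq:sep} prevents curves from escaping to infinity. It fails already for simple algebraic Lagrangians, and then new curves appear.

\begin{ex}\label{ex:cusp}
In $\HH=\C^2$ with $\Omega=dx\wedge dp$, take $L_0=\{p=0\}$ and $L_1=\{x^3p=x-1\}$. The form $p\,dx$ has a continuous primitive on $L_0\cup L_1$. So $\Omega$ integrates to zero over every compact surface with boundary on $L_0\cup L_1$. Nevertheless, the region $\{x\geq1,\ 0\leq p\leq (x-1)/x^3\}$ of the real plane is a $J$-holomorphic strip of energy $1/2$.
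\end{ex}

\subsection{Main Results}

A Riemann surface $\Sigma$ is {\bf parabolic} if for every compact $Z\subset\Sigma$ there are compactly supported Lipschitz functions $\chi:\Sigma\to[0,1]$, equal to $1$ on $Z$, with $\int|d\chi|^2$ arbitrarily small. We do not ask $\chi$ to vanish on $\partial\Sigma$. The surfaces of Theorem~\ref{tm:sv} are parabolic, and they remain so if interior punctures are added. So is any surface, of whatever topological type, with a proper map of finite energy to a complete manifold. Some such condition is needed, since small open holomorphic disks exist for every $\Theta$.

Recall that a subset of $\R^d$ is \emph{globally subanalytic} if it is subanalytic in $\R P^d$. Semialgebraic sets and compact semianalytic sets have this property.

\begin{df}\label{df:mod}
A pair $Y\subset X$ of closed subsets of a Riemannian manifold is {\bf moderate} if there is a homeomorphism from $X$ onto a closed globally subanalytic subset of some $\R^d$ that takes $Y$ to a globally subanalytic set and changes the lengths of all paths in $X$ by a bounded factor.
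\end{df}

\begin{tm}\label{tm:main}
Let $L_i\subset M$ be countably many isotropic subvarieties. There is a countable set $P\subset R_I$ for which the following holds. Let $L$ be a finite union of the $L_i$, let $\Sigma$ be a connected parabolic Riemann surface, and let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a $\Theta$-holomorphic map of finite energy with $\Theta\in R_I\setminus P$. Then $u$ is constant, provided that one of these conditions is satisfied.
\begin{enumerate}
\item\label{it:mod} The pair $(M,L)$ is moderate.
\item\label{it:liou} Outside a compact set, $\Omega$ has a primitive $\beta$ that vanishes on the smooth locus of $L$ and satisfies $|\beta|\leq C(1+\dist(\cdot,x_0))$ for some $C>0$ and $x_0\in M$.
\item\label{it:cpt} The image of $u$ is relatively compact.
\end{enumerate}
In case~\ref{it:mod} there is also $\hbar=\hbar(M,L)>0$ such that, for every $\Theta\in R_I$, all non-constant maps as above have energy at least $\hbar$.
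\end{tm}

The maps in Theorem~\ref{tm:sv} extend continuously over the punctures \cite[Theorem 1.9]{SV}, so case~\ref{it:cpt} contains that theorem. The principal new case is~\ref{it:mod}. There the $L_i$ may meet along non-compact sets, approach one another at infinity and have unbounded curvature, and the curve may have infinitely many ends. The exceptional set cannot be taken finite or nowhere dense, as closed curves in the torus $\HH/\Z^4$ show.

Cases~\ref{it:mod} and~\ref{it:liou} apply to the two families of non-compact manifolds that motivate~\cite{SV}.

\begin{cy}\label{cy:quiver}
Let $M$ be a hyperk\"ahler quotient of $\HH^n$ by a compact subgroup of $Sp(n)$ that acts freely on the level set of the moment map, for instance a smooth Nakajima quiver variety. Let $L_i$ be countably many algebraic isotropic subvarieties. For all but countably many $\Theta\in R_I$, every $\Theta$-holomorphic map of finite energy from a connected parabolic surface, with boundary in a finite union of the $L_i$, is constant.
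\end{cy}

\begin{cy}\label{cy:higgs}
The same conclusion holds in the moduli space of stable Higgs bundles of coprime rank and degree, if each isotropic subvariety $L_i$ is either compact or invariant under the circle action.
\end{cy}

One would like to drop all conditions at infinity. This is impossible, even in flat space, and even if one asks for a single good complex structure.

\begin{tm}\label{tm:cex}
Flat $\HH^3$ contains disjoint closed $I$-holomorphic Lagrangian submanifolds $L_0,L_1$, with $L_0$ affine, that have the following property. For every $\Theta\in R_I$ there is a non-constant $\Theta$-holomorphic map $u:\R\times[0,1]\to\HH^3$ of finite energy with $u(\R\times\{0\})\subset L_0$ and $u(\R\times\{1\})\subset L_1$.
\end{tm}

Theorem~\ref{tm:main} rests on a statement about arbitrary maps of finite energy. Say that a $2$-form $\Omega$ \emph{vanishes on} a set $Y$ if $v^*\Omega=0$ almost everywhere for every Lipschitz map $v$ from a square to $Y$.

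\begin{tm}\label{tm:per}
Let $(X,Y)$ be a moderate pair in a Riemannian manifold $M$. Let $\Omega$ be a smooth closed complex $2$-form on $M$ that is bounded on $X$ and vanishes on $Y$. There are a countable subgroup $\Gamma\subset\C$ and a number $\hbar>0$ such that
\[
\int_\Sigma u^*\Omega\in\Gamma
\]
for every locally Lipschitz map $u:(\Sigma,\partial\Sigma)\to(X,Y)$ of finite energy from a parabolic surface. The integral is zero if $E(u)<\hbar$. Here $\Sigma$ may be disconnected and may have corners.
\end{tm}

By Example~\ref{ex:cusp}, the group $\Gamma$ can be larger than the group of periods of $H_2(X,Y;\Z)$.

\begin{rem}
Three questions are not settled here. We do not know whether Corollary~\ref{cy:higgs} holds for all algebraic Lagrangians, whether Theorem~\ref{tm:cex} holds in $\HH$ or $\HH^2$, or whether in case~\ref{it:mod} only finitely many $\Theta$ admit non-constant curves below a given energy.
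\end{rem}

\subsection{Outline of paper}

Section~\ref{sec:app} deduces the two corollaries. Sections~\ref{sec:log}--\ref{sec:per} prove Theorem~\ref{tm:per}, along the following lines. We cut $X$ into cells with logarithmic coordinates $\tau$, in which the metric is comparable to $\sum e^{2\ell_i(\tau)}d\tau_i^2$ with $\ell_i$ homogeneous of degree one. A surface is deformed to an infinite integer combination of squares of the grid $\tau\in\Z^d$. Since it has finite energy, only finitely many of these squares are large. The dilation $\tau\mapsto\lambda\tau$ does not change the integral of $\Omega$, and it raises the area of each square roughly to the power $\lambda$. As $\lambda\to\infty$ the small squares stop contributing, so the integral is determined by finitely many integers. Section~\ref{sec:flow} solves the equation behind Theorem~\ref{tm:cex}. Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{tm:main} and~\ref{tm:cex}.

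For closed curves, results of this kind go back to Verbitsky~\cite{Ve1,Ve2}. The idea of reading off $\Theta$ from the period of $\Omega$ is not new. It appears for disks in Leung~\cite{Le}, underlies~\cite{SV}, and defines the Stokes rays of Kontsevich--Soibelman~\cite{KS}, who assume that the disks stay in a compact set. Our cells come from Valette's work on Lipschitz geometry~\cite{V1,V2}, and the deformation is a variant of the averaging argument of Federer--Fleming~\cite{FF}. The contrast between Corollary~\ref{cy:quiver} and Theorem~\ref{tm:cex} has a finite-dimensional model. A complex polynomial has finitely many asymptotic critical values~\cite{KOS}, whereas every complex number can be an asymptotic value of one entire function~\cite{Gro}.

Throughout, $f\asymp f'$ means that $C^{-1}f\leq f'\leq Cf$ for some constant $C$.

\section{Hyperk\"ahler quotients and Higgs bundles}\label{sec:app}

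To verify condition~\ref{it:mod} for quotients, we embed an orbit space in Euclidean space. Bi-Lipschitz embeddings of this kind are known; see~\cite{EB} and \cite[Appendix B]{BDMQV}. We follow the induction in the latter and check that the embedding can be taken semialgebraic.

\begin{lm}\label{lm:orbit}
Let $G$ be a compact group of orthogonal transformations of a Euclidean space $V$. There is a $G$-invariant semialgebraic map $F:V\to\R^d$ with $|F(x)-F(y)|\asymp\dist(Gx,Gy)$.
\end{lm}

\begin{proof}
Compact linear groups are real algebraic. We use induction on $\dim V$, the case $V=0$ being trivial. It suffices to find such a map $F_0$ on the unit sphere $S$, for then $F(x)=|x|\,(1,F_0(x/|x|))$ works.

Let $p\in S$ have stabilizer $H$, and let $W$ be the orthogonal complement of $\R p\oplus T_p(Gp)$. By the slice theorem, for a small ball $W_\epsilon\subset W$ the map $[g,w]\mapsto g(p+w)/|p+w|$ is a diffeomorphism from $G\times_HW_\epsilon$ onto an invariant neighborhood $U_p$ of $Gp$ in $S$. The induced map $W_\epsilon/H\to U_p/G$ is Lipschitz. Its inverse lifts locally to smooth maps, so it too is Lipschitz after $\epsilon$ is decreased. Since $\dim W<\dim V$, induction gives a bounded invariant semialgebraic map $F_p$ on $U_p$ with the required estimate.

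Put $d_p=\dist(\cdot,Gp)$, and choose $\delta_p>0$ with $\{d_p\leq3\delta_p\}\subset U_p$. Let $\chi_p$ be a piecewise linear function of $d_p$, equal to $1$ for $d_p\leq2\delta_p$ and to $0$ for $d_p\geq3\delta_p$. Cover $S$ by finitely many of the sets $\{d_p<\delta_p\}$, and let $F_0$ have the corresponding components $(\chi_pF_p,\,d_p)$. This map is invariant, semialgebraic and Lipschitz. Given $x,y\in S$, choose $p$ from the cover with $d_p(x)<\delta_p$. If $d_p(y)\leq2\delta_p$, the lower bound comes from $F_p$. Otherwise $|d_p(x)-d_p(y)|\geq\delta_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cy:quiver}]
Write $M=Z/G$, where $Z\subset\HH^n$ is a level set of the quadratic moment map; see~\cite{Na} for the case of quivers. The preimage in $Z$ of an algebraic subvariety of $M$ is semialgebraic. The map $Z\to M$ is a Riemannian submersion with compact fibers, and $Z$ is a submanifold of $\HH^n$. Hence the distance between sufficiently close points of $M$ agrees, within a factor of $2$, with the Euclidean distance between the corresponding orbits. So the map $F$ of Lemma~\ref{lm:orbit} induces an embedding of $M$ that changes lengths by a bounded factor. Since $F$ is proper and semialgebraic, $(M,L)$ is moderate for every algebraic $L$. Now apply Theorem~\ref{tm:main}\ref{it:mod}.
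\end{proof}

\begin{proof}[Proof of Corollary~\ref{cy:higgs}]
We use the description of $M$ as a hyperk\"ahler quotient of the flat space of pairs $(A,\varphi)$ with the $L^2$ metric~\cite{Hi}. The action $\varphi\mapsto e^{it}\varphi$ multiplies $\Omega$ by $e^{it}$. If $\xi$ is its generator, then $\beta=-i\,\iota_\xi\Omega$ is a primitive of $\Omega$. It vanishes on the smooth locus of any invariant isotropic subvariety. The vector $\xi$ is the horizontal projection of $(0,i\varphi)$, so $|\beta|\leq C\|\varphi\|_{L^2}$. The function $\|\varphi\|_{L^2}$ is gauge invariant and Lipschitz on the flat space, hence Lipschitz on $M$. Thus Theorem~\ref{tm:main}\ref{it:liou} applies.
\end{proof}

\section{Logarithmic coordinates}\label{sec:log}

Write $x=(x',x_d)\in\R^{d-1}\times\R$. We define {\bf Lipschitz decompositions} of $\R^d$ recursively, starting from the single cell $\R^0$. Take a Lipschitz decomposition of $\R^{d-1}$ and Lipschitz functions $\xi_1\leq\dots\leq\xi_m$ on $\R^{d-1}$, where $m\geq1$. Suppose that on each cell, each {\bf gap} $\eta_j=\xi_{j+1}-\xi_j$ is either zero or positive. The cells of $\R^d$ are the graphs of the $\xi_j$ over the cells of $\R^{d-1}$, together with the non-empty bands into which these graphs cut the cylinders over those cells.

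On a bounded band, the upper unbounded band and the lower unbounded band, respectively, put
\[
\tau_d=\log\frac{x_d-\xi_j(x')}{\xi_{j+1}(x')-x_d},\qquad
\tau_d=\log(x_d-\xi_m(x')),\qquad
\tau_d=\log(\xi_1(x')-x_d).
\]
For a cell $D$, let $\I(D)\subset\{1,\dots,d\}$ be the set of levels at which a band was chosen. The functions $\tau_i$, $i\in\I(D)$, are locally Lipschitz on a neighborhood of $D$. They give a homeomorphism $\tau:D\to\R^{\I(D)}$ with locally Lipschitz inverse.

\begin{df}
A non-negative function is {\bf tropical} if on each cell it either vanishes identically or is $\asymp e^{\ell(\tau)}$, where $\ell$ is Lipschitz and $\ell(s\tau)=s\ell(\tau)$ for $s>0$.
\end{df}

Sums, products and minima of tropical functions are tropical. The aim of this section is the following proposition and its consequences.

\begin{pr}\label{pr:cells}
Let finitely many globally subanalytic sets and non-negative functions on $\R^d$ be given. After a bi-Lipschitz homeomorphism of $\R^d$, there is a Lipschitz decomposition in which the sets are unions of cells, the functions are tropical, and the gaps at all levels are tropical.
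\end{pr}

We use two results that originate in~\cite{V1}. For the first, see \cite[Corollary 2.4]{V3} with \cite[Lemma 2.1.5 and Remark 2.2.2]{V2}. For the second, see \cite[Proposition 2.2.1]{V2} and the start of the proof of \cite[Lemma 2.2.3]{V2}.

\begin{tm}[Valette]\label{tm:val}
In the following, all sets and maps are globally subanalytic.
\begin{enumerate}
\item\label{it:reg} If $A\subset\R^d$ has empty interior, some bi-Lipschitz homeomorphism of $\R^d$ takes $A$ into the union of the graphs of Lipschitz functions $\xi_1\leq\dots\leq\xi_m$ on $\R^{d-1}$.
\item\label{it:prod} For $f:\R^d\to[0,\infty)$ there is a finite partition of $\R^d$ such that on each piece either $f=0$ or $f\asymp\prod_a\dist(\cdot,W_a)^{q_a}$. Here $q_a\in\Q$, and the $W_a$ are finitely many non-empty closed sets with empty interior, disjoint from the piece.
\end{enumerate}
\end{tm}

\begin{proof}[Proof of Proposition~\ref{pr:cells}]
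The argument is an iteration of that of \cite[Lemma 2.2.3]{V2}. We use induction on $d$. Apply Theorem~\ref{tm:val}\ref{it:prod} to each function, and add the pieces of the partitions to the given sets. Let $A$ be the union of the frontiers of these sets and of all the $W_a$. The estimates in~\ref{it:prod} survive bi-Lipschitz changes, so by~\ref{it:reg} we may assume that $A$ lies in the graphs of $\xi_1\leq\dots\leq\xi_m$.

For $S\subset\R^d$, put $S_j=\{x':(x',\xi_j(x'))\in S\}$. Apply the inductive hypothesis to the sets $S_j$, where $S$ runs over the given sets, to the gaps $\eta_j$, and to the distances to the non-empty sets $(W_a)_j$. Extend the resulting homeomorphism of $\R^{d-1}$ by the identity in the last coordinate. We obtain a Lipschitz decomposition of $\R^d$. A graph cell lies in $S$ or misses $S$, by the choice of the $S_j$. So does a band, since it is connected and misses the frontier of $S$.

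It remains to see that $\dist(\cdot,W_a)$ is tropical. As the $\xi_j$ are Lipschitz,
\[
\dist(x,W_a)\asymp\min_j\big(|x_d-\xi_j(x')|+\dist(x',(W_a)_j)\big),
\]
the minimum being over non-empty $(W_a)_j$. On a bounded band between $\xi_k$ and $\xi_{k+1}$ we have
\[
x_d-\xi_k\asymp\eta_k\,e^{\min(\tau_d,0)},\qquad \xi_{k+1}-x_d\asymp\eta_k\,e^{\min(-\tau_d,0)}.
\]
On an unbounded band the vertical distance to the nearest graph is $e^{\tau_d}$. On any cell, $|x_d-\xi_j|$ is a sum of gaps and at most one of these quantities. So it is tropical.
\end{proof}

Fix such a decomposition, in which moreover $r(x)=3+|x|$ is tropical. Put $q(\tau)=e^\tau/(1+e^\tau)$. On a bounded band at level $i$ we have $x_i=\xi_j+\eta_j\,q(\tau_i)$, and we define the {\bf width} $w_i=\eta_j\,q'(\tau_i)\asymp\eta_je^{-|\tau_i|}$. On an unbounded band we put $w_i=e^{\tau_i}$. Thus on each cell
\begin{equation}\label{eq:width}
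w_i\asymp e^{\ell_i(\tau)},\qquad w_i\leq Cr,
\end{equation}
with $\ell_i$ Lipschitz and positively homogeneous.

Since the $\xi_j$ are Lipschitz, $dx_i$ differs from $\pm w_i\,d\tau_i$ by $O(|dx_1|+\dots+|dx_{i-1}|)$ at a band level. At a graph level, $dx_i$ itself satisfies this bound. Induction on $i$ shows that for any Lipschitz map $v$ from a manifold to $\R^d$ and all tangent vectors $\nu$,
\begin{equation}\label{eq:metric}
|dv(\nu)|\asymp\sum_{i\in\I(D)}w_i\,|d(\tau_i\circ v)(\nu)|\qquad\text{almost everywhere on }v^{-1}(D).
\end{equation}
The constants do not depend on $v$.

Given functions $\phi=(\phi_1,\dots,\phi_d)$ from $\R$ to $\R$, let $\Phi^\phi:\R^d\to\R^d$ be the map that preserves every cell and acts on it by $\tau_i\mapsto\phi_i(\tau_i)$. Write $\Phi_s$ for the dilation $\tau\mapsto s\tau$.

\begin{lm}\label{lm:maps}
\begin{enumerate}
\item\label{it:near} If each $\phi_i$ is Lipschitz and $|\phi_i(\tau)-\tau|\leq1$, then $\Phi^{(1-t)\id+t\phi}(x)$ is locally Lipschitz in $(t,x)\in[0,1]\times\R^d$.
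\item\label{it:dil} $\Phi_s(x)$ is locally Lipschitz in $(s,x)\in[1,\infty)\times\R^d$. For $1\leq s\leq\lambda$,
\begin{equation}\label{eq:speed}
|\partial_s\Phi_s(x)|\leq C_\lambda\, r(x)^s\log r(x).
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
Call the parameter $t$ in both cases, and restrict it to a compact interval. Let $\psi_t$ be the function that acts on $\tau_d$. By induction, the corresponding map $\Phi'_t$ of $\R^{d-1}$ is locally Lipschitz in $(t,x')$. Since gaps are tropical, $\eta_j\circ\Phi'_t\asymp\eta_j$ in case~\ref{it:near}, and $\eta_j\circ\Phi_t'\asymp\eta_j^{\,t}$ in case~\ref{it:dil}. In both cases
\begin{equation}\label{eq:gap}
\eta_j\circ\Phi'_t\leq C\eta_j\qquad\text{on bounded sets.}
\end{equation}

The function $Q_t=q\circ\psi_t\circ q^{-1}$ extends to $[0,1]$, fixing the endpoints, and is Lipschitz in both variables. Indeed, $q'(\tau)\asymp e^{-|\tau|}$, while $|\psi_t(\tau)|\geq|\tau|-1$ and $|\partial_t\psi_t(\tau)|\leq1+|\tau|$. Similarly, $Q_t^\infty=\exp\circ\,\psi_t\circ\log$ extends by $0$ at $0$ and is locally Lipschitz on $[0,\infty)$, jointly with $t$. Where $\eta_j(x')>0$, let $q_j(x)$ be the point of $[0,1]$ nearest to $(x_d-\xi_j)/\eta_j$. The last coordinate of the image of $x$ is
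\[
\xi_1(\Phi'_tx')-Q^\infty_t\big((\xi_1-x_d)^+\big)+\sum_j\eta_j(\Phi'_tx')\,Q_t(q_j(x))+Q_t^\infty\big((x_d-\xi_m)^+\big),
\]
where the $j$th summand is zero if $\eta_j(x')=0$. On the open set $\{\eta_j>0\}$ we have $|dq_j|\leq C/\eta_j$. By~\eqref{eq:gap}, the $j$th summand is continuous everywhere, and its derivative is bounded on bounded parts of this open set. So it is locally Lipschitz. The other terms clearly are.

Finally, \eqref{eq:metric} gives $|\partial_s\Phi_s(x)|\leq C\sum|\tau_i|\,w_i(\Phi_sx)$. Note that $r(\Phi_sx)\leq C_\lambda r(x)^s$. At a bounded band, $|\tau_i|e^{-s|\tau_i|}\leq1$, so the term is at most $Cr(\Phi_sx)$. At an unbounded band the term is $|\tau_i|e^{s\tau_i}$, and $e^{\tau_i}\leq Cr(x)$. This proves~\eqref{eq:speed}.
\end{proof}

\section{Rounding}\label{sec:round}

In this section and the next, $X,Y,\Omega$ are as in Theorem~\ref{tm:per}. By Definition~\ref{df:mod} and Proposition~\ref{pr:cells}, we may identify $X$ and $Y$ with unions of cells of a decomposition as above. A map $v$ from a manifold to $X$ is locally Lipschitz as a map to $M$ exactly when it is so as a map to $\R^d$, and the two norms of $dv(\nu)$ are comparable almost everywhere. All the maps $\Phi^\phi$ preserve $X$ and $Y$.

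Let $k\in\{1,2\}$. A {\bf $k$-face} $\sigma$ consists of a cell $D\subset X$, a $k$-element set $S\subset\I(D)$ and a point $m\in\Z^{\I(D)}$. There are countably many faces. Parametrize $\sigma$ by the map $p_\sigma:[0,1]^S\to D$ with $\tau(p_\sigma(y))=m+y$, and put
\[
w_\sigma=\exp\sum_{i\in S}\ell_i(m),\qquad r_\sigma=r(p_\sigma(0)).
\]
For $\theta\in\R^d$, the dual face $\sigma^*(\theta)\subset D$ is defined by
\[
\tau_i=m_i+\theta_i\quad(i\in S),\qquad m_l-1+\theta_l<\tau_l\leq m_l+\theta_l\quad(l\in\I(D)\setminus S).
\]

Let $v:B\to X$ be a locally Lipschitz map from an oriented $k$-manifold. Let $N_\sigma(v,\theta)$ be the number of points of $v^{-1}(\sigma^*(\theta))$. Let $n_\sigma(v,\theta)$ be the same count with the signs of $\det d(\tau_S\circ v)$. By the area formula \cite[3.2.5]{Fe}, these signs are defined for almost every $\theta$.

\begin{lm}\label{lm:count}
For $f(r)=1$ and for $f(r)=r\log r$,
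\[
\int_{[0,2]^d}\sum_\sigma f(r_\sigma)\,w_\sigma\,N_\sigma(v,\theta)\,d\theta\leq C\int_Bf(r\circ v)\,|dv|^k .
\]
\end{lm}

\begin{proof}
Fix $D$, $S$ and the $\theta_l$ with $l\notin S$. As $m$ varies and $\theta_S$ runs over a half-open unit cube, the sets $\sigma^*(\theta)$ partition $D$. On $\sigma^*(\theta)$ we have $w_\sigma\asymp\prod_{i\in S}w_i$ and $r_\sigma\asymp r$. By the area formula, the integral over $\theta_S$ is at most a constant times
\[
\int_{v^{-1}(D)}f(r\circ v)\prod_{i\in S}w_i\;|\det d(\tau_S\circ v)| .
\]
Now use~\eqref{eq:metric}, and sum over the finitely many pairs $(D,S)$.
\end{proof}

Fix $\lambda\geq1$. Define a $k$-form $\alpha_v$ on $B$ by
\[
\alpha_v=(\Phi_\lambda\circ v)^*\Omega\quad(k=2),\qquad
\alpha_v=\int_1^\lambda\iota_{\partial_s}\big((s,b)\mapsto\Phi_s(v(b))\big)^*\Omega\;ds\quad(k=1).
\]
For compact $B$, write $\alpha_\lambda(v)=\int_B\alpha_v$. For a face, write $\alpha_\lambda(\sigma)=\alpha_\lambda(p_\sigma)$. If $v$ takes values in a fixed bounded set, Lemma~\ref{lm:maps} gives
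\begin{equation}\label{eq:alpha}
|\alpha_v(\nu_1,\dots,\nu_k)|\leq C\prod_a|dv(\nu_a)|\qquad\text{almost everywhere.}
\end{equation}

For $\theta\in[0,1]^d$ and $0<\kappa<1$, let $\rho_i$ be the continuous function that rises linearly from $m$ to $m+1$ on $[m+\theta_i,\,m+\theta_i+\kappa]$, for each $m\in\Z$, and is constant between these intervals. Then
\begin{equation}\label{eq:rho}
|\rho_i(\tau)-\tau|\leq1,\qquad\int_0^1\rho_i'(\tau)\,d\theta_i=1 .
\end{equation}
Put $R_{\theta,\kappa}=\Phi^\rho$. The next proposition is the purpose of this section.

\begin{pr}\label{pr:round}
Let $B$ be compact, possibly with corners. As $\kappa\to0$,
\[
\alpha_\lambda(R_{\theta,\kappa}\circ v)\longrightarrow\sum_\sigma n_\sigma(v,\theta)\,\alpha_\lambda(\sigma)\qquad\text{in }L^1([0,1]^d,d\theta).
\]
\end{pr}

\begin{proof}
Write $\tilde v=R_{\theta,\kappa}\circ v$. Everything takes place in a bounded subset of $X$, on which the constants below may depend. At $b\in v^{-1}(D)$, call $i\in\I(D)$ \emph{active} if $\tau_i(v(b))\in\Z+\theta_i+(0,\kappa)$. For fixed $b$ and random $\theta$, these are independent events of probability $\kappa$. By~\eqref{eq:metric}, almost everywhere
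\[
|d\tilde v(\nu)|\leq C\kappa^{-1}\sum_{i\text{ active}}w_i\,|d(\tau_i\circ v)(\nu)|\leq C\kappa^{-1}|dv(\nu)|.
\]
Where fewer than $k$ indices are active, $d\tilde v$ has a kernel, so $\alpha_{\tilde v}=0$ by~\eqref{eq:alpha}. More than $k$ indices are active with probability $O(\kappa^{k+1})$, and $|\alpha_{\tilde v}|=O(\kappa^{-k})$. So such points contribute $O(\kappa)$ in $L^1(d\theta)$.

The remaining points are divided into sets $B_\sigma$, according to the open $k$-face that contains $\tilde v(b)$. On $B_\sigma$ we have $\tilde v=p_\sigma\circ h$, where $h_i=(\tau_i\circ v-m_i-\theta_i)/\kappa$ for $i\in S$. Write $\alpha_{p_\sigma}=a_\sigma(y)\,dy$. Then $|a_\sigma|\leq Cw_\sigma$, by \eqref{eq:metric} and~\eqref{eq:alpha}. The chain rule holds almost everywhere on the part of $B_\sigma$ where $\det dh\neq0$, and $\alpha_{\tilde v}$ vanishes almost everywhere on the rest. So the area formula gives
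\[
\int_{B_\sigma}\alpha_{\tilde v}=\int_{(0,1)^S}n'_\sigma(\theta,y)\,a_\sigma(y)\,dy ,
\]
where $n'_\sigma(\theta,y)$ is the signed number of points of $B_\sigma$ with $h=y$.

This number is obtained from $n_\sigma(v,\theta+\kappa y)$ by omitting the points at which some $l\notin S$ is active. In the proof of Lemma~\ref{lm:count}, restrict the integral to those points and then average over the $\theta_l$. This shows that the omitted points, weighted by $w_\sigma$, contribute $O(\kappa)$ in $L^1(d\theta)$, uniformly in $y$.

Finally, $\sum_\sigma w_\sigma\|n_\sigma(v,\cdot)\|_{L^1([0,2]^d)}<\infty$ by Lemma~\ref{lm:count}. Continuity of translation in $L^1$ and dominated convergence give
\[
\sum_\sigma w_\sigma\sup_y\|n_\sigma(v,\cdot+\kappa y)-n_\sigma(v,\cdot)\|_{L^1([0,1]^d)}\longrightarrow0 .
\]
The proposition follows.
\end{proof}

\section{Periods}\label{sec:per}

We keep the notation of Section~\ref{sec:round}, and let $u$ be as in Theorem~\ref{tm:per}. We shall derive that theorem from the following formula, whose left side does not involve $\lambda$.

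\begin{pr}\label{pr:formula}
For almost every $\theta\in[0,1]^d$ and every integer $\lambda\geq1$,
\[
\int_\Sigma u^*\Omega=\sum_{\text{$2$-faces }\sigma}n_\sigma(u,\theta)\,\alpha_\lambda(\sigma).
\]
\end{pr}

We first cut off the ends of $\Sigma$ along short curves.

\begin{lm}\label{lm:exh}
Let $u$ be a locally Lipschitz map of finite energy from a parabolic surface $\Sigma$ to a Riemannian manifold. Let $r:\Sigma\to[3,\infty)$ be locally Lipschitz with $|dr|\leq C|du|$. There are compact subsurfaces with corners $\Sigma_j$, whose interiors in $\Sigma$ eventually contain any compact set, such that $\partial\Sigma_j=\gamma_j\cup(\Sigma_j\cap\partial\Sigma)$ for compact $1$-manifolds $\gamma_j$ with
\[
\int_{\gamma_j}r\log r\;\big|d(u|_{\gamma_j})\big|\leq2^{-j}.
\]
\end{lm}

\begin{proof}
Fix a compact set $Z$ and take $R>\max_Zr$. Let $\psi_R$ be the function $1+\log\log R-\log\log r$, truncated to take values in $[0,1]$. Let $\chi$ be as in the definition of parabolicity. Then
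\[
\int_\Sigma r\log r\,|du|\,|d(\psi_R\chi)|\leq C\int_{\{r\geq R\}}|du|^2+C_R\|du\|_{L^2}\|d\chi\|_{L^2}.
\]
Choosing first $R$ and then $\chi$, we make this as small as we like. Approximate $\psi_R\chi$, uniformly and in $W^{1,2}$, by a smooth function $f$ supported in a fixed compact set. By the coarea formula and Sard's theorem, some $c\in(\frac13,\frac23)$ is a regular value of $f$ on all strata of $\Sigma$ and makes the integral over $\{f=c\}$ at most $2^{-j}$. Take $\Sigma_j=\{f\geq c\}$, and let $Z$ exhaust $\Sigma$.
\end{proof}

\begin{lm}\label{lm:faces}
There are constants $C,C_0$, independent of $\lambda$, such that every $2$-face satisfies
\begin{equation}\label{eq:two}
|\alpha_\lambda(\sigma)|\leq C\lambda^2(C_0w_\sigma)^\lambda .
\end{equation}
Every $1$-face with $r_\sigma w_\sigma\leq1$ satisfies
\begin{equation}\label{eq:one}
|\alpha_\lambda(\sigma)|\leq C_\lambda\,w_\sigma r_\sigma\log r_\sigma .
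\end{equation}
\end{lm}

\begin{proof}
In coordinates, $\Phi_s\circ p_\sigma$ is $y\mapsto s(m+y)$. By \eqref{eq:width} and~\eqref{eq:metric},
\[
|\partial_{y_i}(\Phi_s\circ p_\sigma)|\leq Cs\,e^{s\ell_i(m+y)}\leq Cs\,e^{s(\ell_i(m)+c)},
\]
where $c$ depends only on the Lipschitz constants of the $\ell_i$. As $\Omega$ is bounded, \eqref{eq:two} follows. For a $1$-face, we combine this with~\eqref{eq:speed} to get
\[
|\alpha_\lambda(\sigma)|\leq C_\lambda\log r_\sigma\max_{1\leq s\leq\lambda}(r_\sigma w_\sigma)^s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:formula}]
Apply Lemma~\ref{lm:exh} to the function $r\circ u$. Write $u_j=u|_{\Sigma_j}$ and $c_j=u|_{\gamma_j}$. Deform $u_j$ to $R_{\theta,\kappa}\circ u_j$ by the homotopy $H_t=\Phi^{(1-t)\id+t\rho}\circ u_j$. Then continue by $\Phi_s\circ R_{\theta,\kappa}\circ u_j$ for $1\leq s\leq\lambda$. Both homotopies are Lipschitz, by Lemma~\ref{lm:maps}. They keep $\Sigma_j\cap\partial\Sigma$ in $Y$, on which $\Omega$ vanishes. So Stokes' theorem gives, with $\gamma_j$ suitably oriented,
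\[
\Big|\int_{\Sigma_j}u^*\Omega-\alpha_\lambda(R_{\theta,\kappa}\circ u_j)-\alpha_\lambda(R_{\theta,\kappa}\circ c_j)\Big|\leq\int_{[0,1]\times\gamma_j}|H^*\Omega| .
\]
By \eqref{eq:width}, \eqref{eq:metric} and~\eqref{eq:rho}, along $\gamma_j$ we have
\[
|\partial_tH|\leq C\,r\circ u,\qquad|dH_t|\leq C\sum_i(1+\rho_i')\,w_i\,|d(\tau_i\circ c_j)| .
\]
Hence the average over $\theta$ of the right side of the Stokes estimate is at most $C2^{-j}$, uniformly in $\kappa$. Let $\kappa\to0$. By Proposition~\ref{pr:round}, the function
\[
\Delta_{j,\lambda}(\theta)=\int_{\Sigma_j}u^*\Omega-\sum_{\text{$2$-faces}}n_\sigma(u_j,\theta)\alpha_\lambda(\sigma)-\sum_{\text{$1$-faces}}n_\sigma(c_j,\theta)\alpha_\lambda(\sigma)
\]
has $L^1$ norm at most $C2^{-j}$. Put
\[
A(\theta)=\sum_{\text{$2$-faces}}w_\sigma N_\sigma(u,\theta),\qquad
A_j(\theta)=\sum_{\text{$1$-faces}}w_\sigma r_\sigma\log r_\sigma\,N_\sigma(c_j,\theta).
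\]
Lemma~\ref{lm:count} gives
\begin{equation}\label{eq:A}
\int A\,d\theta\leq C_1E(u),\qquad\int A_j\,d\theta\leq C2^{-j}.
\end{equation}
So for almost every $\theta$ we have $A(\theta)<\infty$, $A_j(\theta)\to0$, and $\Delta_{j,\lambda}(\theta)\to0$ for all integers $\lambda\geq1$. Fix such a $\theta$.

The numbers $N_\sigma$ are integers. Therefore, once $A_j\leq1$, each $1$-face with $N_\sigma(c_j,\theta)\neq0$ has $r_\sigma w_\sigma\leq1$. By~\eqref{eq:one}, the sum over $1$-faces is then at most $C_\lambda A_j$, which tends to zero.

For the same reason, each $2$-face with $N_\sigma(u,\theta)\neq0$ has $w_\sigma\leq A$. So $\sum N_\sigma(u,\theta)|\alpha_\lambda(\sigma)|<\infty$ by~\eqref{eq:two}. For each $\sigma$ we have $|n_\sigma(u_j,\theta)|\leq N_\sigma(u,\theta)$, and $n_\sigma(u_j,\theta)=n_\sigma(u,\theta)$ for large $j$. Also, $u^*\Omega$ is integrable. Letting $j\to\infty$, we conclude by dominated convergence.
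\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:per}]
Consider the finitely supported families of integers $(n_\sigma)$, indexed by the $2$-faces, for which $\sum n_\sigma\alpha_\lambda(\sigma)$ converges as the integer $\lambda$ tends to infinity. They form a countable group. Let $\Gamma$ be the group of the limits. It does not depend on $u$ or $\Sigma$.

Call a $2$-face \emph{small} if $C_0w_\sigma\leq\frac12$, and \emph{large} otherwise. Choose $\theta$ as in Proposition~\ref{pr:formula}, with $A(\theta)<\infty$. By~\eqref{eq:two}, the small faces contribute at most
\[
C\lambda^2\,2^{1-\lambda}\,C_0A(\theta)
\]
to the formula, and this tends to zero as $\lambda\to\infty$. Thus
\[
\int_\Sigma u^*\Omega=\lim_{\lambda\to\infty}\sum_{\sigma\text{ large}}n_\sigma(u,\theta)\,\alpha_\lambda(\sigma).
\]
At most $2C_0A(\theta)$ large faces have $n_\sigma(u,\theta)\neq0$, so the integral lies in $\Gamma$.

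Put $\hbar=1/(2C_0C_1)$. If $E(u)<\hbar$, then by~\eqref{eq:A} we can choose $\theta$ with $2C_0A(\theta)<1$. Then no large face occurs, and the integral is zero.
\end{proof}

\section{A nonlocal gradient flow}\label{sec:flow}

This section is independent of Sections~\ref{sec:app}--\ref{sec:per}. Let $\DD\subset\C$ be the open unit disk. Put $n_k=20^k$ for $k\geq0$, and define $\Psi:\DD\to\C^3$ by
\[
\Psi(\zeta)=\Big(\zeta,\ \sum_{k\text{ even}}n_k\zeta^{n_k},\ \sum_{k\text{ odd}}n_k\zeta^{n_k}\Big).
\]
The device of two alternating lacunary series is borrowed from Ramey--Ullrich~\cite{RU}. Let
\[
G(s)=\frac1\pi\log\coth\frac{\pi|s|}4,\qquad\text{so that}\qquad\widehat G(k)=\frac{\tanh k}k,\quad G'(s)=\frac{-1}{2\sinh(\pi s/2)}.
\]
Let $e_1=(1,0,0)$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\C^3$, linear in the first argument. Unlabeled norms are those of $L^2(\R)$. We prove the following.

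\begin{pr}\label{pr:flow}
There is $\epsilon>0$ such that for every $a\in\C$ with $|a|=\epsilon$ there is a locally absolutely continuous path $\zeta:\R\to\DD$ for which $z=\Psi\circ\zeta$ satisfies $\dot z\in L^2(\R)$ and
\begin{equation}\label{eq:flow}
\langle G*\dot z+ae_1,\ \Psi'(\zeta)\rangle=0 .
\end{equation}
\end{pr}

Without the convolution, \eqref{eq:flow} would be the gradient flow on $\Psi(\DD)$ of the bounded function $-\operatorname{Re}(\bar a\zeta)$. This boundedness will supply the energy estimate.

\begin{lm}\label{lm:psi}
The map $\Psi$ is a proper embedding, $|\Psi'|\geq1$, and $|\Psi''|\leq C|\Psi'|^2$.
\end{lm}

\begin{proof}
The first component shows that $\Psi$ is an injective immersion with $|\Psi'|\geq1$. Let $|\zeta|=e^{-t}$ with $0<t\leq1$, and choose $k$ with $\frac1{20}<n_kt\leq1$. For $b=1,2$, consider the series $\sum n_l^b\zeta^{n_l}$ over the $l$ with the parity of $k$. Its $k$th term has modulus at least $n_k^b/e$. The moduli of the other terms sum to at most
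\[
n_k^b\Big(\frac1{399}+\sum_{j\geq1}400^{2j}e^{-400^j/20}\Big)<\frac{n_k^b}{100}.
\]
Hence $|\Psi|\geq c/t$ and $|\Psi'|\geq c/t^2$ for some $c>0$. On the other hand, $|\Psi''|\leq C\sum n_l^3e^{-n_lt}\leq C/t^3$. The lemma follows.
\end{proof}

Given $v\in L^2(\R,\C)$, let $\zeta$ solve $\dot\zeta=v/|\Psi'(\zeta)|$ with $\zeta(0)=0$. The path $z=\Psi\circ\zeta$ has speed $|v|$ and $\Psi$ is proper, so the solution exists for all time. Put
\[
\nu=\frac{\Psi'(\zeta)}{|\Psi'(\zeta)|},\qquad b=\langle e_1,\nu\rangle=\frac1{|\Psi'(\zeta)|},\qquad Q(v)=\langle G*(v\nu),\nu\rangle-G*v .
\]
Then $\dot z=v\nu$ and $0<b\leq1$. Lemma~\ref{lm:psi} gives $|\dot\nu|+|\dot b|\leq C|v|$. Equation~\eqref{eq:flow} becomes
\begin{equation}\label{eq:flow2}
G*v+Q(v)+ab=0 .
\end{equation}

\begin{lm}\label{lm:Q}
We have $\|Q(v)\|_{H^1}\leq C\|v\|^2$. If $v_n\to v$ weakly in $L^2$, then $b_n\to b$ locally uniformly, while $G*v_n\to G*v$ and $Q(v_n)\to Q(v)$ pointwise.
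\end{lm}

\begin{proof}
Put $\delta_h(s)=\langle\nu(s-h)-\nu(s),\nu(s)\rangle$, so that $|\delta_h|\leq C|h|^{1/2}\|v\|$. Then
\begin{align*}
Q(v)(s)&=\int G(h)\,v(s-h)\,\delta_h(s)\,dh,\\
\frac{d}{ds}Q(v)(s)&=\langle G*(v\nu),\dot\nu\rangle(s)+\int G'(h)\,v(s-h)\,\delta_h(s)\,dh .
\end{align*}
The functions $|h|^{1/2}G$ and $|h|^{1/2}G'$ are integrable, and $\|G*(v\nu)\|_\infty\leq\|G\|\,\|v\|$. Young's inequality gives the estimate.

If $v_n\to v$ weakly, the paths $z_n$ are uniformly H\"older continuous and start at the same point. By the Arzel\`a--Ascoli theorem and uniqueness for the differential equation, $\zeta_n\to\zeta$ locally uniformly. So $b_n$ and $\nu_n$ converge locally uniformly, and $v_n\nu_n\to v\nu$ weakly. The rest follows since $G\in L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:flow}]
Let $\chi_j$ equal $1$ on $[-j,j]$, vanish outside $[-j-1,j+1]$, and be linear in between. Convolution with $G$ is an isomorphism $L^2\to H^1$. For $|a|=\epsilon\leq1$, define $T_j:L^2\to L^2$ by
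\[
G*T_j(v)=-Q(v)-c(v)\,a\chi_jb,\qquad c(v)=\min\Big\{1,\frac{2\sqrt\epsilon}{\|a\chi_jb\|}\Big\}.
\]
By Lemma~\ref{lm:Q} and the bound on $\dot b$,
\[
\|T_j(v)\|\leq C\big(\|v\|^2+\sqrt\epsilon+\epsilon\|v\|\big),
\]
with $C$ independent of $j$ and $a$. So for small $\epsilon$, all the $T_j$ preserve one closed ball about the origin. In the weak topology this ball is compact and metrizable, and $T_j$ is continuous on it by Lemma~\ref{lm:Q}. The Schauder--Tychonoff theorem gives a fixed point $v_j$.

At this fixed point, $\langle G*\dot z,\nu\rangle=-ca\chi_jb$. Multiply by $\bar v_j$ and integrate by parts, using $v_jb=\dot\zeta$ and $|\zeta|<1$. Since $0<\widehat G\leq1$, we obtain
\[
\|ca\chi_jb\|^2\leq\|G*\dot z\|^2\leq\int\langle G*\dot z,\dot z\rangle=ca\int\dot\chi_j\,\bar\zeta\leq2\epsilon .
\]
If $c<1$, the left side would equal $4\epsilon$. So $c=1$. By Lemma~\ref{lm:Q}, any weak limit point of the $v_j$ solves~\eqref{eq:flow2}.
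\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{lm}\label{lm:iso}
Let $L\subset M$ be a closed analytic subset, and let $\alpha$ be a smooth form that vanishes on its smooth locus. For every Lipschitz map $v$ from a manifold to $M$, we have $v^*\alpha=0$ almost everywhere on $v^{-1}(L)$.
\end{lm}

\begin{proof}
Choose a Whitney stratification of $L$~\cite{Wh}. By Whitney's condition~(a), each tangent space of a stratum lies in a limit of tangent spaces of the smooth locus. So $\alpha$ vanishes on every stratum. At almost every point of the preimage of a stratum, the image of $dv$ is tangent to that stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
For any tangent vector $\nu$ we have $\Omega(\nu,\Theta_\vartheta\nu)=e^{i\vartheta}|\nu|^2$. Hence a $\Theta_\vartheta$-holomorphic map satisfies
\begin{equation}\label{eq:phase}
\int_\Sigma u^*\Omega=e^{i\vartheta}E(u).
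\end{equation}
There are countably many finite unions $L$. So it suffices to show, for each $L$ and in each of the three cases, that the left side of~\eqref{eq:phase} lies in a countable set independent of $u$ and $\Sigma$. We then let $P$ consist of the $\Theta_\vartheta$ for which $\vartheta$ is the argument of a non-zero element of one of these sets.

The form $\Omega$ has constant norm, and it vanishes on $L$ by Lemma~\ref{lm:iso}. So in case~\ref{it:mod} we apply Theorem~\ref{tm:per} to $(M,L)$. Together with~\eqref{eq:phase}, it also gives the lower bound $\hbar$.

For the other cases, choose a proper real analytic embedding of $(M,I)$ in some $\R^d$~\cite{Gra}. Put $X_R=M\cap\{|x|\leq R\}$. The set $X_R$ and any closed semianalytic subset of it form a moderate pair, by compactness. In case~\ref{it:cpt}, apply Theorem~\ref{tm:per} to the pairs $(X_R,L\cap X_R)$, where $R$ runs over the positive integers.

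In case~\ref{it:liou}, multiply $\beta$ by a smooth function that vanishes near the exceptional compact set and equals $1$ outside a larger one. We obtain a form $\beta'$ on $M$ that grows at most linearly and vanishes on the smooth locus of $L$. The closed form $\Omega'=\Omega-d\beta'$ has compact support and vanishes on $L$. Apply Lemma~\ref{lm:exh} with $r=3+\dist(u,x_0)$. By Stokes' theorem and Lemma~\ref{lm:iso},
\[
\Big|\int_{\Sigma_j}u^*d\beta'\Big|=\Big|\int_{\gamma_j}u^*\beta'\Big|\leq C2^{-j}.
\]
Therefore $\int u^*\Omega=\int u^*\Omega'$. Choose $R$ with $\Omega'$ supported in $\{|x|<R\}$, and put
\[
X=X_{R+1},\qquad Y=(L\cap X)\cup(X\cap\{|x|\geq R\}).
\]
This pair is moderate, and $\Omega'$ vanishes on $Y$. For almost every $R'\in(R,R+1)$, the set $\Sigma'=u^{-1}(X_{R'})$ is a surface with corners. It is closed in $\Sigma$, hence parabolic, and $u(\partial\Sigma')\subset Y$. Since $\int_\Sigma u^*\Omega'=\int_{\Sigma'}u^*\Omega'$, Theorem~\ref{tm:per} applied to $(X,Y)$ and $\Omega'$ completes the proof.
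\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cex}]
Identify $\HH^3$ with $\C^3\oplus\C^3$ so that
\[
I(x,y)=(ix,-iy),\qquad J(x,y)=(-y,x),\qquad K(x,y)=(-iy,-ix).
\]
Then $x$ and $p=\bar y$ are $I$-holomorphic coordinates, and $\Omega=\sum dx_l\wedge dp_l$. With $\Psi$ and $\epsilon$ as in Section~\ref{sec:flow}, put
\[
L_0=\{y=\epsilon e_1\},\qquad L_1=\{(\Psi(\zeta),y):\ \zeta\in\DD,\ \langle y,\Psi'(\zeta)\rangle=0\}.
\]
Thus $L_0$ is an affine holomorphic Lagrangian, and $L_1$ is the conormal bundle of the curve $\Psi(\DD)$. By Lemma~\ref{lm:psi}, $L_1$ is a closed holomorphic Lagrangian submanifold. The two are disjoint because $\langle e_1,\Psi'\rangle=1$.

The isometry $(x,y)\mapsto(x,e^{i\vartheta}y)$ carries $\Theta_\vartheta$ to $J$. It preserves $L_1$ and takes $L_0$ to $\{y=ae_1\}$, where $a=\epsilon e^{i\vartheta}$. So it is enough to find a $J$-holomorphic strip between $\{y=ae_1\}$ and $L_1$.

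Take $z$ from Proposition~\ref{pr:flow}, and let $V\in L^2$ be the Fourier transform of $\dot z$. Define $u(s,t)=(x(s,t),y(s,t))$ by the following Fourier transforms in $s$:
\[
\big(x(\cdot,t)-z\big)^\wedge=\frac1{ik}\Big(\frac{\cosh kt}{\cosh k}-1\Big)V,\qquad
\big(y(\cdot,t)-ae_1\big)^\wedge=\frac{\sinh kt}{k\cosh k}\,V .
\]
Both multipliers are $O(1/(1+|k|))$, uniformly in $t\in[0,1]$. So $u$ is continuous on the closed strip. Differentiation gives
\[
\widehat{\partial_sx}=\widehat{\partial_ty}=\frac{\cosh kt}{\cosh k}\,V,\qquad
\widehat{\partial_sy}=-\widehat{\partial_tx}=\frac{i\sinh kt}{\cosh k}\,V .
\]
Hence $\partial_tu=J\partial_su$, and
\[
E(u)=\frac1{2\pi}\int_\R|V|^2\int_0^1\frac{\cosh2kt}{\cosh^2k}\,dt\,dk=\frac1{2\pi}\int_\R|V|^2\,\frac{\tanh k}k\,dk<\infty .
\]
At $t=0$ we have $y=ae_1$. At $t=1$ we have $x=z$ and $y=ae_1+G*\dot z$, so $u(s,1)\in L_1$ by~\eqref{eq:flow}. Both boundary conditions are real analytic and maximally totally real for $J$. By Schwarz reflection, $u$ is smooth up to the boundary. It is not constant, since the two Lagrangians are disjoint.
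\end{proof}

\end{document}
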